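\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Dx}{\langle\partial_x\rangle}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Validity and Failure of the Thermohydrodynamic Lubrication Model for a Fluid-Heat System in a Thin Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stokes flow with temperature-dependent viscosity and viscous heating in a plane layer of thickness $\e$ between sliding walls, when convection along the layer balances conduction across it. The formal limit is the classical thermohydrodynamic model of lubrication theory. It contains no diffusion along the layer and its coupling loses a derivative.

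We show that the validity of this model is governed by a spectral condition on the temperature profile across the film. If the profiles have no growing or neutral mode, the model is locally uniquely solvable in Sobolev spaces. For as long as this condition persists, it approximates temperature and velocity uniformly with error $\mathcal O(\e^2)$. No smallness, analyticity or monotonicity of the flow is assumed. If the profile at a single point has a growing mode, then data from the same class produce an error of order one within a time $\mathcal O(\e|\log\e|)$. Every nonconstant viscosity law has such profiles arbitrarily close to an isothermal state in the maximum norm.
\end{abstract}

\section{Introduction}

In a fast bearing or in the gap of a grinding process, the lubricant is heated by friction, carried along by a moving wall, and cooled through the walls. Its viscosity then varies both along and across the film. The standard description is the \emph{thermohydrodynamic} (THD) model. It couples Dowson's generalized Reynolds equation \cite{Dow} to an energy equation that retains convection, conduction across the film, and viscous heating; see \cite{Sze}, and \cite{ABRW} for a recent formal derivation of a model of this type.

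The isothermal Reynolds equation was justified in \cite{BC86}, and for rough walls in \cite{BC89}. The rigorous thermal results known to us concern regimes in which conduction controls the coupling. In \cite{BL,PM,PS} the limiting temperature is stationary and is not convected, and in the recent Darcy limit \cite{PW} it is quasi-static. The closest work is that of Freudenberg and Eden \cite{FE}, who homogenize a time-dependent Stokes-heat system with convection in a thin rough layer. Their conductivity is scaled so that diffusion along the layer survives, which provides the compactness for the nonlinear terms. They raise the question of weaker conduction, where they expect effective equations without lateral diffusion as in \cite{ABRW,Gu}. To our knowledge, the transient THD model has so far been neither justified nor shown to be solvable.

We take up this question for a conductivity of order $\e^2$. This is the scaling in which convection and conduction across the film both survive. The obstacle is that the velocity across the film depends on the lateral derivative of the viscosity. The convection term therefore contains a nonlocal operator applied to $\partial_x\theta$. This operator is not symmetric, and no lateral diffusion is left to absorb it.

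Whether this loss is harmful depends on an eigenvalue problem for an ordinary differential equation across the film (Definition~\ref{def:stable}). For stable data, we construct a unique local solution of the THD model (Theorem~\ref{thm:exist}). On every time interval on which a sufficiently smooth solution is stable, it describes the $\e$-problem up to $\mathcal O(\e^2)$ (Theorem~\ref{thm:valid}). The gap, the viscosity law and the strength of the heating are arbitrary, and reverse flow is allowed. Conversely, one unstable profile destroys the approximation in a time that tends to zero with $\e$ (Theorem~\ref{thm:fail}). Profiles with a small viscosity gradient are stable, whereas a thin hot streak of arbitrarily small amplitude can be unstable (Propositions~\ref{pro:small} and~\ref{pro:streak}). In particular, no bound on the viscosity contrast alone can justify the model.

The eigenvalue problem belongs to the theory of viscosity-stratified shear flows \cite{Cra}, where instabilities without inertia are known from modal and numerical studies \cite{Li,WK,TM,PP}. Its role here is analogous to that of the Penrose condition in the quasineutral limit of Han-Kwan and Rousset \cite{HR}, which guided our formulation, and of the Rayleigh condition in the hydrostatic limit \cite{Bre,MW}.

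The main step is an $\e$-independent estimate for the linearized system (Theorem~\ref{thm:linear}). Shear and transverse conduction together damp the lateral frequency $k$ at a rate of at least $|k|^{1/2}$. This effect is known as enhanced dissipation \cite{BCZ}, and we quantify it with a multiplier of the kind used in \cite{CZG}. For stable profiles we show that enough of it survives the coupling to freeze the coefficients on boxes of size $|k|^{-2/5}$, as one does for subelliptic equations. The link to the eigenvalue problem is a zero-conductivity limit that is uniform across critical layers. We derive it from the identity \eqref{eq:ladder}, a stationary counterpart of the adapted vector fields in \cite{CDG}; see also \cite{AB} for related resolvent bounds. The instability proof uses an approximate solution as in \cite{Gre} and a bootstrap between a weak and a strong norm as in \cite{Lin}.

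Our setting is two-dimensional and laterally periodic. Unlike \cite{FE}, we take a gap that does not oscillate on the scale $\e$, and the adjacent solid enters only through a Robin condition. Profiles with a neutral mode but no growing mode are covered by neither theorem.

Section~\ref{sec:setup} contains the two models, the stability condition and the assumptions. The uniform estimates are proved in Section~\ref{sec:micro}, and the limit $\e\to0$ is treated in Section~\ref{sec:limit}. Section~\ref{sec:examples} provides stable and unstable profiles.

\section{Problem formulation and assumptions}\label{sec:setup}

\subsection{Description of the geometry}

Let $\T=\R/2\pi\mathbb Z$, let $h\in C^\infty(\T)$ be positive, and let $0<\e\le1$. The fluid occupies
\[
\Omega_\e=\{(x_1,x_2)\in\T\times\R:\ 0<x_2<\e h(x_1)\},
\]
with outer unit normal $n_\e$. The variables $x=x_1$ and $z=x_2/(\e h)$ range over $\Omega=\T\times(0,1)$, and we regard all functions as defined on $\Omega$. The scaled derivatives $\e\partial_{x_1},\e\partial_{x_2}$ become
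\[
D_1=\e\big(\partial_x-zh'h^{-1}\partial_z\big),\qquad D_2=h^{-1}\partial_z,\qquad D=(D_1,D_2).
\]
We write $\nabla_\e=(\e\partial_x,\partial_z)$ and $\|v\|_{H^j_\e}=\sum_{i\le j}\|\nabla_\e^iv\|$. A norm without subscript is an $L^2$ norm, $\Dx=(1-\partial_x^2)^{1/2}$, and $A\lesssim B$ means $A\le CB$ with $C$ independent of the small and large parameters.

\subsection{The micro model}

With the symmetric gradient $\mathbb D$, the system in $(0,T)\times\Omega_\e$ is
\begin{subequations}\label{eq:micro}
\begin{align}
-\operatorname{div}\big(2\mu(\theta_\e)\mathbb Du_\e\big)+\nabla p_\e&=0,\qquad \operatorname{div}u_\e=0,\\
\partial_t\theta_\e+u_\e\cdot\nabla\theta_\e-\e^2\kappa\Delta\theta_\e&=2\e^2\Br\,\mu(\theta_\e)|\mathbb Du_\e|^2,\qquad \theta_\e(0)=\theta_{\e,0}.
\end{align}
Here $\Br$ is a Brinkman number. The velocity is $(u_{\rm m},0)$ on the lower wall and zero on the upper wall, and the volume flux through the layer is $\e Q$. The functions $u_\e,\theta_\e,\nabla p_\e$ are periodic. On both walls we impose
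\begin{equation}\label{eq:wall}
\kappa\, n_\e\cdot D\theta_\e+\beta\theta_\e=q_\e .
\end{equation}
\end{subequations}

Write $u_\e=(D_2\psi,-D_1\psi)$ and set
\[
E_\e\psi=(D_2^2\psi-D_1^2\psi,\ 2D_1D_2\psi),\qquad J(\psi,\theta)=h^{-1}(\psi_z\theta_x-\psi_x\theta_z).
\]
For a given temperature $\theta$, the stream function $\psi=\psi_\e[\theta]$ is determined by
\begin{equation}\label{eq:stokes}
\int_\Omega\mu(\theta)E_\e\psi\cdot E_\e\phi\;h=0\quad\text{for all }\phi\in H^2_0(\Omega),
\end{equation}
with $(\psi,\psi_z)=(0,hu_{\rm m})$ at $z=0$ and $(\psi,\psi_z)=(Q,0)$ at $z=1$. The heat equation becomes
\begin{equation}\label{eq:N}
\mathcal N_\e(\theta):=\partial_t\theta+J(\psi_\e[\theta],\theta)-\kappa(D_1^2+D_2^2)\theta-\Br\,\mu(\theta)|E_\e\psi_\e[\theta]|^2=0 .
\end{equation}

\subsection{The effective model and its stability}

The THD model is obtained by putting $\e=0$ in \eqref{eq:wall}--\eqref{eq:N}. Denote its temperature by $\Theta$, and let $\Psi=\psi_0[\Theta]$ and $U=\Psi_z/h$. Then
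\begin{subequations}\label{eq:thd}
\begin{align}
h^{-2}\partial_z\big(\mu(\Theta)U_z\big)&=\partial_xP(t,x),\qquad U|_{z=0}=u_{\rm m},\quad U|_{z=1}=0,\quad h\int_0^1U\,dz=Q,\label{eq:thd1}\\
\partial_t\Theta+J(\Psi,\Theta)-\kappa h^{-2}\Theta_{zz}&=\Br\,h^{-2}\mu(\Theta)U_z^2,\qquad \Theta(0)=\Theta_0,\\
\pm\kappa h^{-1}\Theta_z+\beta\Theta&=q\quad\text{at }z=1\text{ and }z=0,\text{ respectively}.
\end{align}
\end{subequations}
With $I_j=\int_0^1z^j/\mu(\Theta)\,dz$, integration of \eqref{eq:thd1} gives the generalized Reynolds equation in the form $h^3(I_2-I_1^2/I_0)\,\partial_xP=hu_{\rm m}I_1/I_0-Q$.

A \emph{profile} is a pair $(\Theta,U)\in C^2([0,1])^2$ for which $\mu(\Theta)U'$ is affine and not identically zero. We use the $C^2$ topology and write $\bar\mu=\mu(\Theta)$. If $(u_{\rm m},Q)\neq0$, every temperature field defines a profile at each $(t,x)$ through \eqref{eq:thd1}.

Consider a wave on such a profile with speed $c$ and with wave number $\alpha$ in units of the inverse gap. Without conduction and heating, its stream function $\varphi\in H_0^2(0,1)$ solves
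\begin{equation}\label{eq:mode}
(\partial_z^2+\alpha^2)\Big(\bar\mu(\varphi''+\alpha^2\varphi)+\frac{\bar\mu'U'}{U-c}\varphi\Big)=4\alpha^2(\bar\mu\varphi')' .
\end{equation}
To include real $c$, we write this as a fixed-point problem. Let $\varphi=G_\alpha F\in H^2_0(0,1)$ solve
\[
\int_0^1\big(\bar\mu(\varphi''+\alpha^2\varphi)+F\big)(\phi''+\alpha^2\phi)+4\alpha^2\bar\mu\varphi'\phi'=0\quad\text{for all }\phi\in H_0^2(0,1).
\]
By Lemma~\ref{lem:K}, $G_\alpha$ extends to a map $(H^1)'\to H_0^1$. For $\im c\ge0$ define $T_c:H_0^1\to(H^1)'$ by
\[
\langle T_c\zeta,\chi\rangle=-\int_0^1(\zeta\chi)'\log(c-U),\qquad \arg(c-U)\in[0,\pi].
\]
If $\im c>0$, this is multiplication by $U'/(U-c)$. Thus \eqref{eq:mode} reads $\varphi=\mathcal K_{\alpha,c}\varphi$, where
\[
\mathcal K_{\alpha,c}\varphi=G_\alpha T_c(\bar\mu'\varphi).
\]

\begin{definition}[Stability]\label{def:stable}
A profile is \emph{stable} if $I-\mathcal K_{\alpha,c}$ is injective on $H^1_0(0,1)$ for all $\alpha\ge0$ and $\im c\ge0$. It is \emph{unstable} if injectivity fails for some $\alpha\ge0$ and $\im c>0$. A temperature field is stable if all its profiles are stable.
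\end{definition}

\subsection{Assumptions on data}

The first two assumptions hold throughout.
\begin{itemize}
\item[(A1)] $\kappa>0$, $\Br\ge0$, $(u_{\rm m},Q)\ne0$, $q$ is smooth, and $\beta\ge0$ is constant on each wall.
\item[(A2)] $\mu\in C^\infty(\R)$ is bounded above and below by positive constants.
\item[(A3)] $\Theta_0$ is smooth and compatible with $q$. This means that there is a smooth function $\theta^a$ with $\theta^a(0)=\Theta_0$ that satisfies the wall condition in \eqref{eq:thd} and for which $\mathcal N_0(\theta^a)$ vanishes to infinite order at $t=0$.
\item[(A4)] The data of \eqref{eq:micro} satisfy \eqref{eq:wall} at $t=0$, and $\|\theta_{\e,0}-\Theta_0\|_{C^{12}}+\|q_\e-q\|_{C^3}\lesssim\e^2$.
\end{itemize}

\begin{remark}
$(i)$ The solutions in our main theorems stay in a fixed temperature range, so the bounds in (A2) can be achieved by truncation. $(ii)$ By Borel's lemma, (A3) holds for any smooth $\Theta_0$ once the Taylor series of $q$ at $t=0$ is chosen suitably. $(iii)$ Under (A3), one can satisfy (A4) with $q_\e=q$ by adding to $\Theta_0$ an $\mathcal O(\e^2)$ function of $x$ times $z^2(z-1)$. We have not tried to minimize the number of derivatives.
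\end{remark}

\section{Analysis of the microscale model}\label{sec:micro}

We first study the problem across the film with frozen coefficients, and then transfer the result to the layer.

\subsection{Auxiliary results}

For a temperature field $\Theta$, let $\psi=\mathcal G_\e F\in H_0^2(\Omega)$ solve $\int_\Omega(\mu(\Theta)E_\e\psi+F)\cdot E_\e\phi\,h=0$ for all $\phi\in H_0^2(\Omega)$.

\begin{lemma}[Stokes estimates]\label{lem:stokes}
$(i)$ If $\Theta\in C^j$, then $\|\mathcal G_\e F\|_{H^{j+2}_\e}\lesssim\|F\|_{H^j_\e}$. If $\Theta\in C^{j+n}$, the same bound holds for the $n$-fold commutators of $\mathcal G_\e$ with $\partial_t$ and $\partial_x$.

$(ii)$ If $\Theta\in C^{k+6}$ and $\|\theta-\Theta\|_{C^{k+6}}\lesssim\e^2$, then $\|\psi_\e[\theta]-\psi_0[\Theta]\|_{C^k}\lesssim\e^2$. This holds at a fixed time and in space-time.
\end{lemma}

\begin{proof}
$(i)$. On $H^2_0$, integration by parts gives $\int|E_\e\psi|^2h=\int|D^2\psi|^2h$. Poincar\'e's inequality in $z$ then yields the case $j=0$. After dilation by $1/\e$, the layer has thickness of order one and a uniformly smooth boundary. Summing the local elliptic estimates \cite{ADN} over unit boxes gives the other cases. Differentiating the variational equation in $t$ or $x$ produces forms of the same type with bounded coefficients, which gives the commutator bounds.

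$(ii)$. In the strong form of \eqref{eq:stokes}, every term contains an even number of factors $D_1$. Hence $\psi_0[\Theta]$ solves it up to $\mathcal O(\e^2)$ in $C^{k+2}$, and it has the correct boundary values. The estimates just proved, applied to tangential derivatives, bound the difference by $C\e^2$ in $H^{k+2}\subset C^k$.
\end{proof}

In the rest of this subsection, constants are uniform over a compact set $\mathcal P$ of profiles. Let $z_*$ be the zero of $\bar\mu U'$ if this affine function has one in $[-1,2]$, and let $z_*=2$ otherwise. Then $U'=(z-z_*)b(z)$ with $|b|\sim1$ and $|b'|\lesssim1$. Extend $b$ by constants outside $[0,1]$, extend $U$ accordingly, and put $b_*=b(z_*)$ and $r=|\re c-U(z_*)|^{1/2}$. Since $|U'|^2\sim|U-U(z_*)|$, we have for $s>0$
\begin{equation}\label{eq:shear}
|U''-b_*|\lesssim|U'|,\qquad |U'|^2\lesssim r^2+|U-\re c|,\qquad \big|\{|U-\re c|\le s\}\big|\lesssim\frac{s}{r+s^{1/2}} .
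\end{equation}

\begin{lemma}[The stability condition]\label{lem:K}
$(i)$ The operators $\mathcal K_{\alpha,c}$ are compact on $H_0^1$. Stability is an open condition. If all profiles in $\mathcal P$ are stable, then $\|(I-\mathcal K_{\alpha,c})^{-1}\|\lesssim1$ for $\alpha\ge0$ and $\im c\ge0$.

$(ii)$ Instability is an open condition, and every unstable profile has a mode with $\alpha>0$ and $\im c>0$.
\end{lemma}

\begin{proof}
With $\langle\alpha\rangle=1+\alpha$, we claim that
\begin{equation}\label{eq:G}
\langle\alpha\rangle^2\|G_\alpha F\|+\langle\alpha\rangle\|G_\alpha F\|_{H^1}\lesssim\|F\|,\qquad \|G_\alpha F\|_{H^1}\lesssim\|F\|_{(H^1)'} .
\end{equation}
The quadratic form defining $G_\alpha$ is comparable to $\|\phi''\|^2+2\alpha^2\|\phi'\|^2+\alpha^4\|\phi\|^2$, which gives the first bound.

For the second, let $\phi\in H_0^2$ solve the problem for this form with a right-hand side $\rho$ satisfying $\|\rho\|_{H^{-1}}=1$. Then $\|\phi^{(j)}\|\lesssim\langle\alpha\rangle^{j-3}$ for $j\le2$. The function $S=\bar\mu(\phi''+\alpha^2\phi)$ satisfies $\|S\|\lesssim\langle\alpha\rangle^{-1}$ and $(S'-A)'=-\alpha^2S$, where $A'=\rho+4\alpha^2(\bar\mu\phi')'$ and $\|A\|\lesssim1$. Poincar\'e's inequality on intervals of length $\sim\langle\alpha\rangle^{-1}$ gives $\|S'\|\lesssim\|A\|+\langle\alpha\rangle\|S\|\lesssim1$. Since $\langle\rho,G_\alpha F\rangle=-\int FS/\bar\mu$, the claim follows.

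$(i)$. By \eqref{eq:shear}, the functions $|\log(c-U)|^2$ are uniformly integrable for bounded $c$. Hence $\log(c-U)$, as an element of $L^2$ modulo constants, is continuous in $c$ and in the profile, and tends to zero as $c\to\infty$. Its values form a precompact set. Approximating them by smooth functions shows that $T_c$ is, uniformly, a norm limit of bounded multiplication operators on $L^2$. By \eqref{eq:G}, $\mathcal K_{\alpha,c}$ is therefore compact and tends to zero as $\alpha+|c|\to\infty$. It is also norm continuous in all parameters, because the dual problem for $G_\alpha$ is a continuous family of isomorphisms $H^3\cap H_0^2\to H^{-1}$. The assertions follow from the Fredholm alternative and compactness.

$(ii)$. We use the operator form of Hurwitz's theorem. Let analytic families of compact operators $\mathcal K_n(c)$ converge locally uniformly in norm to $\mathcal K(c)$, and let $c_0$ be an isolated point at which $I-\mathcal K$ is not invertible. Then for large $n$, $I-\mathcal K_n$ fails to be invertible at some $c_n\to c_0$. Otherwise, the maximum principle on a small disc would bound its inverse at $c_0$. For $\mathcal K_{\alpha,c}$, such points in $\im c>0$ are isolated by the analytic Fredholm theorem. They therefore persist under small changes of $\alpha$ and of the profile.
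\end{proof}

Next we add a small conductivity $\nu>0$. We write $A\lessapprox B$ for $A\lesssim|\log\nu|^CB$. For $\im c\ge0$ set
\[
m_0=\nu^{1/2}+\nu^{1/3}r^{2/3},\qquad m=|U-c|+m_0,\qquad \eta=\min\{1,\im c+\nu^{1/2}\}\le m .
\]
Let $\X$ be $H^1(0,1)$ with the norm $\|f\|_\X^2=\nu\|f'\|^2+\|m^{1/2}f\|^2$. For $g\in\X'$, let $f=R_cg$ solve
\[
a_c(f,v):=\int_0^1 i(U-c)f\bar v+\nu f'\bar v'=\langle g,\bar v\rangle\quad\text{for all }v\in\X .
\]

\begin{lemma}[Resolvent estimates]\label{lem:res}
For small $\nu$, uniformly in $\im c\ge0$:
\begin{itemize}
\item[$(i)$] $\int|U'|/m\lessapprox1$, $\ \int1/m\lessapprox\eta^{-1/2}$, and $|U'|/m\lesssim\nu^{-1/3}$. In particular, $\|U'v\|_{L^1}\lessapprox\|v\|_\X$.
\item[$(ii)$] $\|R_cg\|_\X\lesssim\|g\|_{\X'}$ and $\|mR_cg\|\lesssim\|g\|$.
\item[$(iii)$] $\|wR_cg-R_c(wg)\|_\X\lesssim\nu^{1/4}\|w'\|_{L^\infty}\|R_cg\|_\X$ for Lipschitz $w$.
\item[$(iv)$] If $\|g\|_{L^\infty}\le1$, then $f=R_cg$ satisfies
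\[
\|f\|_\X\lessapprox\eta^{-1/4},\qquad \|U'f\|_{L^1}\lessapprox1,\qquad \|U'f\|\lessapprox\min\{\eta^{-1/2},\nu^{-1/6}\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. For the first bound, substitute $U$ on its at most two intervals of monotonicity. For the second, split at $|z-z_*|=\eta^{1/2}$ and use the first. The third follows from $|U'|\lesssim\min\{1,r\}+m^{1/2}$.

$(ii)$. Let $f=R_cg$ and $\ell=(\nu/m_0)^{1/2}\le\nu^{1/4}$. Since $\nu(r^2+m_0)\sim m_0^3$, \eqref{eq:shear} shows that the set $\Sigma=\{|U-\re c|\le m_0\}$ has measure $\lesssim\ell$, and that $|U'|\lesssim m_0/\ell$ on it. Let $w$ be the truncation of $(U-\re c)/m_0$ to $[-1,1]$. Then $|w'|\lesssim1/\ell$ and $\|wf\|_\X\lesssim\|f\|_\X$. The quantities $\re a_c(f,f)$ and $\im a_c(f,wf)$ give
\begin{align*}
\im c\,\|f\|^2+\nu\|f'\|^2&\le\|g\|_{\X'}\|f\|_\X,\\
\int_{(0,1)\setminus\Sigma}|U-\re c||f|^2&\lesssim\big(\|g\|_{\X'}+\nu^{1/2}\|f'\|\big)\|f\|_\X .
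\end{align*}
Moreover,
\[
m_0\int_\Sigma|f|^2\lesssim m_0\ell\big(\|f\|^2+\|f\|\|f'\|\big)\le\ell\|f\|_\X^2+\nu^{1/2}\|f'\|\|f\|_\X .
\]
These inequalities imply the first estimate, and solvability follows from the Fredholm alternative.

For $g\in L^2$ we obtain $(m_0+\im c)\|f\|+(\nu m_0)^{1/2}\|f'\|\lesssim\|g\|$. By \eqref{eq:shear}, $\nu|U'|^2\lesssim m_0m^2$. Testing with $(U-\re c)f$ and taking imaginary parts gives
\[
\|(U-\re c)f\|^2\le\|g\|\|mf\|+\nu\|f'\|\|U'f\|\lesssim\|g\|\|mf\|,
\]
which proves the second estimate.

$(iii)$. Apply $(ii)$ to $a_c(wf,v)-a_c(f,\bar wv)=\nu\int w'(f\bar v'-f'\bar v)$, using $m\ge\nu^{1/2}$.

$(iv)$. The first bound follows from $\|g\|_{\X'}\le\|m^{-1/2}\|$. Now take $w=(|U'|+\nu^{1/4})^{1/2}$. Then $|w'|\lesssim\nu^{-1/8}$ and $\|wm^{-1/2}\|\lessapprox1$, so $(ii)$ and $(iii)$ give $\|wf\|_\X\lessapprox1$. Finally, $|U'f|\le wm^{-1/2}\cdot m^{1/2}|wf|$ and $wm^{-1/2}\lesssim\min\{\eta^{-1/2},\nu^{-1/6}\}$.
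\end{proof}

The next lemma identifies the limit $\nu\to0$. It is uniform in $c$, including the values for which a critical layer meets a wall or an extremum of $U$.

\begin{lemma}[Vanishing conductivity]\label{lem:lap}
As $\nu\to0$, the norm of $\zeta\mapsto U'R_c(i\zeta)-T_c\zeta$ from $H_0^1$ to $(H^1)'$ tends to zero, uniformly in $\im c\ge0$.
\end{lemma}

\begin{proof}
We move $c$ into the upper half-plane in many small steps. Choose $\sigma$ with $\sigma^2=-2i\nu b_*$ and $\im\sigma>0$, so that $\im\sigma\sim|\sigma|\sim\nu^{1/2}$. Let $F=R_c(i)$ and $\tilde F=R_{c+\sigma}(i)$, and define
\[
W=F'\tilde F-F\tilde F',\qquad Z=i\big(U-c-\tfrac\sigma2\big)F\tilde F-i(F+\tilde F)-\nu F'\tilde F' .
\]
The equation $\nu F''=i(U-c)F-i$ and its analogue for $\tilde F$ give
\[
\nu W'=i\sigma F\tilde F+i(F-\tilde F),\qquad Z'=iU'F\tilde F+\tfrac{i\sigma}2W .
\]
By the choice of $\sigma$, it follows that
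\begin{equation}\label{eq:ladder}
iU'(F-\tilde F)=(\nu U'W-\sigma Z)'+\nu(b_*-U'')W .
\end{equation}
Lemma~\ref{lem:res} yields $\nu\|U'W\|_{L^1}\lessapprox\nu^{1/2}\eta^{-3/4}$ and $\|Z\|_{L^1}\lessapprox\eta^{-1/2}$. Together with the first inequality in \eqref{eq:shear}, we obtain for every Lipschitz function $w$ vanishing at $0$ and $1$
\[
\Big|\int wU'(F-\tilde F)\Big|\lessapprox\nu^{1/2}\eta^{-3/4}\|w\|_{W^{1,\infty}} .
\]
Apply this at $c+j\sigma$ for $0\le j<n=\lceil\nu^{-3/8}\rceil$, where $\eta\gtrsim(j+1)\nu^{1/2}$. The sum of the errors is $\lessapprox\nu^{1/32}\|w\|_{W^{1,\infty}}$.

Put $c'=c+n\sigma$ and $M_c(\zeta,\chi)=\int\chi U'R_c(i\zeta)$, and let $\zeta,\chi$ be Lipschitz with $\zeta(0)=\zeta(1)=0$. By Lemma~\ref{lem:res}$(iii)$, replacing $R_c(i\zeta)$ by $\zeta F$ changes $M_c$ by $\lessapprox\nu^{1/8}\|\zeta'\|_{L^\infty}\|\chi\|_{L^\infty}$. Taking $w=\zeta\chi$, and also using Lemma~\ref{lem:res}$(iv)$, we find
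\[
|(M_c-M_{c'})(\zeta,\chi)|\lessapprox\min\big\{\nu^{1/32}\|\zeta\|_{W^{1,\infty}}\|\chi\|_{W^{1,\infty}},\ \|\zeta\|_{L^\infty}\|\chi\|_{L^\infty}\big\}.
\]
Now let $\zeta\in H_0^1$ and $\chi\in H^1$ have norm one. Their piecewise linear interpolants with mesh size $\sim\nu^{1/64}$ have uniform error $\lesssim\nu^{1/128}$ and Lipschitz constants $\lesssim\nu^{-1/128}$. Hence $|(M_c-M_{c'})(\zeta,\chi)|\lessapprox\nu^{1/128}$.

Since $\im c'\gtrsim\nu^{1/8}$, the function $f^0=\zeta/(U-c')$ satisfies
\[
\|R_{c'}(i\zeta)-f^0\|_\X\lesssim\nu^{1/2}\|(f^0)'\|\lesssim\nu^{1/4}.
\]
Thus $|M_{c'}(\zeta,\chi)-\langle T_{c'}\zeta,\chi\rangle|\lessapprox\nu^{1/4}$. Finally, $|c'-c|\lesssim\nu^{1/8}$, and $T_c$ is uniformly continuous in $c$ by the proof of Lemma~\ref{lem:K}.
\end{proof}

\begin{lemma}[The frozen system]\label{lem:frozen}
Let all profiles in $\mathcal P$ be stable, let $\nu$ be small, and let $\alpha\ge0$ and $\im c\ge0$. If
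\[
f=R_c(i\Theta'\varphi+g_0+g_1),\qquad \varphi=G_\alpha\big(\mu'(\Theta)U'f\big)+\varphi_0,\qquad\varphi_0\in H^1_0,
\]
then
\[
\nu^{3/8}\|f\|+\nu^{1/6}\|U'f\|+\|\varphi\|_{H^1}\lessapprox\nu^{-1/6}\|g_0\|+\|g_1\|_{\X'}+\|\varphi_0\|_{H^1}=:S .
\]
\end{lemma}

\begin{proof}
Let $f_1=R_c(g_0+g_1)$. Lemma~\ref{lem:res}$(i)$ gives $\|U'/m\|\lessapprox\nu^{-1/6}$. With part $(ii)$ we get
\[
\nu^{3/8}\|f_1\|+\nu^{1/6}\|U'f_1\|+\|U'f_1\|_{L^1}\lessapprox S.
\]
The function $\varphi$ solves
\[
\varphi-G_\alpha\big(\mu'(\Theta)U'R_c(i\Theta'\varphi)\big)=G_\alpha\big(\mu'(\Theta)U'f_1\big)+\varphi_0 .
\]
By \eqref{eq:G} and Lemma~\ref{lem:lap}, the operator on the left is $I-\mathcal K_{\alpha,c}+o(1)$ on $H_0^1$. Since $L^1\subset(H^1)'$, Lemma~\ref{lem:K} gives $\|\varphi\|_{H^1}\lessapprox S$. The remaining part $f-f_1=R_c(i\Theta'\varphi)$ is estimated by Lemma~\ref{lem:res}$(iv)$.
\end{proof}

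\subsection{Well-posedness and a priori estimates}

For fixed $\e$, a Schauder argument as in \cite{FE} applies.

\begin{proposition}\label{pro:fixed}
For $\e>0$ and data of class $C^1$, problem \eqref{eq:micro} has a unique weak solution with $\theta_\e\in C([0,T]\times\overline\Omega)\cap L^2(0,T;H^1)$ and $\psi_\e[\theta_\e]\in L^\infty(0,T;W^{2,4})$.
\end{proposition}

\begin{proof}
By (A2) and Meyers' perturbation argument \cite{Mey}, $\psi_\e[\theta]$ is bounded in $W^{2,p}$ for some $p>2$, independently of $\theta$. The velocity is then bounded, and the heat source is bounded in $L^\infty(0,T;L^{p/2})$. In two dimensions this gives a uniform H\"older bound for the solution of the linear heat equation \cite[Chapter III]{LSU}. Schauder's theorem yields a fixed point in $C([0,T]\times\overline\Omega)$. The viscosity is now continuous, so the $W^{2,4}$ bound follows from \cite{ADN}.

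The differences $\bar\theta,\bar\psi$ of two solutions satisfy $\|\bar\psi\|_{H^2}\le C_\e\|\bar\theta\|_{L^4}$. The energy identity gives
\[
\tfrac{d}{dt}\|h^{1/2}\bar\theta\|^2+c_\e\|\nabla\bar\theta\|^2\le C_\e\|\bar\theta\|_{L^4}\big(\|\bar\theta\|_{L^4}+\|\nabla\bar\theta\|\big).
\]
Uniqueness follows from $\|v\|_{L^4}^2\lesssim\|v\|\|v\|_{H^1}$ and Gronwall's inequality.
\end{proof}

We turn to estimates that are uniform in $\e$. Let $\Theta$ be a temperature field with bounded $C^3$ norm on $\R\times\overline\Omega$ whose profiles lie in a compact stable set $\mathcal P$. It need not solve \eqref{eq:thd}. By Lemma~\ref{lem:K}$(i)$, any stable $C^3$ field on a compact time interval has such an extension. Define
\begin{gather*}
\mathcal S_\e f=\mathcal G_\e\big(\mu'(\Theta)h^{-1}U_zf,\,0\big),\qquad \mathcal A_\e f=Uf-h^{-1}\Theta_z\mathcal S_\e f,\\
\mathcal L_\e f=\partial_tf+\mathcal A_\e\partial_xf-\kappa(D_1^2+D_2^2)f .
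\end{gather*}
The equation $\mathcal L_\e f=g_0+\nabla_\e^*g_1$ is understood weakly with the homogeneous wall condition. That is, for all $v\in H^1(\Omega)$,
\[
\langle\partial_tf,v\rangle+\int_\Omega(\mathcal A_\e\partial_xf)v+\mathsf a_\e(f,v)=\int_\Omega g_0v+g_1\cdot\nabla_\e v,
\]
where
\[
\mathsf a_\e(f,v)=\kappa\int_\Omega Df\cdot D(v/h)\,h+\int_{\partial\Omega}\beta h^{-1}(1+\e^2z^2h'^2)^{1/2}fv\,dx.
\]
Any boundary integral can be written as the integral of a $z$-derivative. Thus the right-hand side also covers inhomogeneous wall data.

\begin{lemma}[Gain of lateral regularity]\label{lem:gain}
Let $\gamma\ge0$, let $f\in L^2(\R;H^1(\Omega))$ solve $(\mathcal L_\e+\gamma)f=g_0+\nabla_\e^*g_1$, and put $\psi=\mathcal S_\e f$. With norms in $L^2(\R\times\Omega)$,
\[
\|\Dx^{9/20}f\|+\|\Dx^{3/5}\psi\|\lesssim K:=\|f\|+\|\nabla_\e f\|+\|g_0\|+\|\Dx^{1/2}g_1\| .
\]
\end{lemma}

\begin{proof}
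Terms bounded by $K$ in $L^2$ will be absorbed into $g_0$. By Lemma~\ref{lem:stokes}, we may thus replace $\mathcal S_\e\partial_xf$ by $\partial_x\psi$. A partition of unity in $t$ reduces the claim to $f$ supported in a time interval of length one.

\emph{Step 1: Following the extremum of the velocity.} Extend $\Theta$ to $z\in[-1,2]$, and extend $U$ so that $\mu(\Theta)U_z$ remains affine. Let $z_*(t,x)$ be the zero of this affine function, and let $\vartheta\in C_c^\infty(-1,2)$ equal one near $[-\frac12,\frac32]$. Set $c_*=\vartheta(z_*)U(t,x,z_*)$, with $c_*=0$ if there is no zero. Then $c_*\in C^3$ and
\begin{equation}\label{eq:cstar}
|U-c_*|+|\nabla_{t,x}(U-c_*)|\lesssim|U_z| .
\end{equation}
For $z_*\in[-\frac12,\frac32]$ this follows by differentiating $U-c_*=\int_{z_*}^zU_z$. Otherwise $|U_z|\gtrsim1$.

Substitute $x=\Phi(t,y)$, where $\Phi$ is the flow of $c_*$, and put $j=1/\Phi_y\sim1$. After multiplying test functions by $j$, the heat equation reads
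\begin{equation}\label{eq:lagr}
(\partial_t+\gamma)f+V\partial_yf-jh^{-1}\Theta_z\partial_y\psi+\nabla_\e^*(\mathsf A\nabla_\e f+\mathsf bf)=g_0+\nabla_\e^*g_1 .
\end{equation}
Here $V=j(U-c_*)$ and $\mathsf A=\kappa\operatorname{diag}(j^2,h^{-2})+\mathcal O(\e)$, and $\mathsf b$ comes from the Robin term. Likewise, up to coefficients of size $\mathcal O(\e)$, the Stokes equation for $\psi$ is obtained by replacing $D$ with $(j\e\partial_y,h^{-1}\partial_z)$ and ignoring derivatives of $j$ and $h$. All coefficients are Lipschitz in $p=(t,y)$. By \eqref{eq:cstar}, for each $z$,
\begin{equation}\label{eq:V}
|V(p')-V(p)|\lesssim|p'-p|\,|U_z(p')|+|p'-p|^2 .
\end{equation}

\emph{Step 2: Localization in frequency.} Let $P_N$ be smooth dyadic projections to $y$-frequencies $N/2\le|k|\le2N$, and put $f_N=P_Nf$ and $\psi_N=P_N\psi$. For $N>\e^{-5/2}$ we have $N^{3/5}\le\e N$, so these frequencies are controlled by $\|\e\partial_yf\|+\|\e\partial_y\psi\|\lesssim K$. It remains to treat large $N$ with
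\[
\e\le\delta:=N^{-2/5}.
\]
For Lipschitz $a$ we have $\|[P_N,a]\|\lesssim N^{-1}$ and $\|[P_N,a]\partial_y\|\lesssim1$ on $L^2$. Hence $(f_N,\psi_N)$ solves \eqref{eq:lagr} with sources $g_0,g_1$ of size $K$ and $N^{-1/2}K$. It solves the Stokes equation up to an error of size $N^{-1}K$, measured in the norm dual to $H^2_\e$. In particular, $\|\psi_N\|_{H^2_\e}\lesssim\|f_N\|+N^{-1}K$. The same commutator bound gives $\|U_z\partial_yf_N\|\lesssim N\|U_zf_N\|+\|f_N\|$.

\emph{Step 3: Freezing the coefficients.} Take a real Schwartz function $\chi=\chi_1(t)\chi_2(y)$ with $\|\chi\|=1$ such that $\chi_1$ and $\hat\chi_2$ have compact support. Put $\chi_p=\delta^{-1}\chi((\cdot-p)/\delta)$. Regard periodic functions as defined for $y\in\R$, and write
\[
\av{v_p}^2=\int_{\R\times\T}\|v_p\|_{L^2(\R^2\times(0,1))}^2\,dp .
\]
Then $\av{\chi_pv}=\|v\|$. In this norm, a factor $|\cdot-p|$ gains $\delta$ and a derivative of $\chi_p$ costs $\delta^{-1}$. The functions $\chi_pf_N$ and $\chi_p\psi_N$ have frequencies $|k|\sim N$.

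These functions solve the system with coefficients frozen at $p$, without $\mathsf b$ and the $\mathcal O(\e)$ terms, and with errors $\tilde g_0+\nabla_\e^*\tilde g_1$ in the heat equation and $\tilde F$ in the Stokes equation. The Leibniz rule, \eqref{eq:V} and $\e\le\delta$ give
\begin{align*}
\av{\tilde g_0}&\lesssim K+(\delta^{-1}+\delta^2N)\|f_N\|+\delta N\|U_zf_N\|+(\delta^{-1}+\delta N)\|\psi_N\|,\\
\av{\tilde g_1}&\lesssim\delta K+\|f_N\|,\qquad\qquad \av{\tilde F}\lesssim N^{-1}K+\delta\|f_N\| .
\end{align*}
The last bound refers to the dual norm on test functions with frequencies $|k|\sim N$. In it, each term with a derivative on $\chi_p$ carries a factor $\e/\delta$ and has one derivative $\e\partial_y$ fewer on $\psi_N$ or on the test function. It therefore gains $(N\delta)^{-1}\le\delta$.

\emph{Step 4: The frozen estimate.} Take the Fourier transform in $(t,y)$, with dual variables $(\tau,k)$. By complex conjugation we may assume $k>0$. Dividing the heat equation by $jk$ gives the system of Lemma~\ref{lem:frozen} for the profile at $p$, with $\varphi=h^{-1}\widehat{\chi_p\psi_N}$ and
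\[
\nu=\frac{\kappa}{h^2jk}\sim N^{-1},\qquad \alpha=\e hjk,\qquad c=c_*+\frac{i\gamma-\tau}{jk}+i\nu\alpha^2 .
\]
Since $\im c\ge\nu\alpha^2$, we have $\nu^{1/2}\|(\alpha v,v')\|\lesssim\|v\|_\X$. Put
\[
\mathcal M_N=N^{-3/8}\|f_N\|+N^{-1/6}\|U_zf_N\|+\|\psi_N\| .
\]
Apply Lemma~\ref{lem:frozen}, Plancherel's theorem and integration in $p$. Replacing $U_z(p)$ by $U_z$ costs at most $C\delta\|f_N\|$. We obtain
\begin{align*}
\mathcal M_N&\lessapprox N^{-5/6}\av{\tilde g_0}+N^{-1/2}\av{\tilde g_1}+\av{\tilde F}+\delta\|f_N\|\\
&\lesssim N^{-5/6}K+N^{-2/5}\|f_N\|+N^{-7/30}\big(\|U_zf_N\|+\|\psi_N\|\big)\\
&\lesssim N^{-5/6}K+N^{-1/40}\mathcal M_N .
\end{align*}
For large $N$ the last term is absorbed. Hence $\|f_N\|\lessapprox N^{-11/24}K$ and $\|\psi_N\|\lessapprox N^{-5/6}K$. Since $\frac9{20}<\frac{11}{24}$ and $\frac35<\frac56$, summation over $N$ completes the proof.
\end{proof}

Write $\|v\|_{j,\gamma}=\|e^{-\gamma t}v\|_{L^2(0,T;H^j_\e)}$.

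\begin{theorem}[Uniform linear estimate]\label{thm:linear}
There are $\gamma_0$ and $C$, depending on $\Theta$ only through $\mathcal P$ and its $C^3$ norm, with the following property. For $0<\e\le1$, $T>0$ and $\gamma\ge\gamma_0$, the solution of $\mathcal L_\e f=g_0+\nabla_\e^*g_1$, $f(0)=0$, satisfies
\begin{equation}\label{eq:linear}
\|f\|_{1,\gamma}\le C\gamma^{-1/36}\|g_0\|_{0,\gamma}+C\|\Dx^{1/2}g_1\|_{0,\gamma}.
\end{equation}
For $\e=0$ and $g_1=0$, the estimate holds for solutions of class $C^2$.
\end{theorem}

\begin{proof}
For $\e>0$ the problem is uniformly parabolic. Extend the sources by zero, solve for all $t>0$, and set $f=0$ for $t<0$. Suppose first that $e^{-\gamma t}f\in L^2(\R;H^1)$, and rename $e^{-\gamma t}(f,g_0,g_1)$ as $(f,g_0,g_1)$. Let $Y^2=\gamma\|f\|^2+\|\nabla_\e f\|^2$. Testing with $hf$ gives
\[
Y^2\lesssim\|\Dx^{3/5}\psi\|\,\|\Dx^{2/5}f\|+K\|f\|+\|g_1\|Y .
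\]
By Lemma~\ref{lem:gain} and interpolation, the first two terms are $\lesssim K^{17/9}\|f\|^{1/9}$. Since $\|f\|\le\gamma^{-1/2}Y$,
\[
Y^2\lesssim\gamma^{-1/18}\big(Y+\|g_0\|+\|\Dx^{1/2}g_1\|\big)^2+\|g_1\|Y .
\]
This proves \eqref{eq:linear} for $\gamma\ge\gamma_0$, under the integrability assumption.

That assumption holds for all sources if $\gamma$ exceeds a constant depending on $\e$. Whenever it holds for some $\gamma\ge\gamma_0$, the inverse of $\mathcal L_\e+\gamma$ has norm at most one on $L^2((0,\infty)\times\Omega)$, after increasing $\gamma_0$. A Neumann series then extends it to $(\gamma-1,\gamma]$. It therefore holds for all $\gamma\ge\gamma_0$.

Finally, let $f\in C^2$. Then $\mathcal L_\e f\to\mathcal L_0f$ in the norms on the right of \eqref{eq:linear}. Indeed, $\mathcal S_\e\partial_xf$ is bounded in $H^1(\Omega)$ by Lemma~\ref{lem:stokes}, and the variational equation identifies its limit as $\mathcal S_0\partial_xf$. This gives the case $\e=0$.
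\end{proof}

We need the same estimate for tangential derivatives. Let $\mathcal I$ be one of the sets
\[
\mathcal I_s=\{\partial_t^a\partial_x^b:a+b\le s\},\qquad \mathcal I_*=\{1,\partial_t,\partial_x,\partial_x^2,\partial_t\partial_x\},
\]
and put $\|v\|_{\mathcal I,j,\gamma}=\sum_{\partial\in\mathcal I}\|\partial v\|_{j,\gamma}$.

\begin{corollary}\label{cor:high}
Let $\Theta\in C^{12}$ if $\mathcal I=\mathcal I_*$, and $\Theta\in C^\infty$ otherwise. Assume that $g_0$ and $\Dx g_1$, extended by zero to $t<0$, have square integrable derivatives $\partial\in\mathcal I$. Then, for $0<\e\le1$ and $\gamma\ge\gamma_1$,
\[
\|f\|_{\mathcal I,1,\gamma}\le C\gamma^{-1/36}\|g_0\|_{\mathcal I,0,\gamma}+C\|\Dx g_1\|_{\mathcal I,0,\gamma}.
\]
If $\mathcal I=\mathcal I_s$ with $s\ge4$, $\gamma T\le1$, and $t_0>0$ is fixed, then $C$ and $\gamma_1$ depend on $\Theta$ only as in Theorem~\ref{thm:linear} and through its norm in $H^s((-t_0,T)\times\T;H^1(0,1))$.
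\end{corollary}

\begin{proof}
For $\e>0$, difference quotients justify applying $\partial\in\mathcal I$ to the equation. By Lemma~\ref{lem:stokes}, the commutator $[\partial,\mathcal A_\e]\partial_xf$ is bounded by $C\|f\|_{\mathcal I,0,\gamma}$. The coefficients of $\mathsf a_\e$ do not depend on time. Its commutator is therefore a source of the form $g_0+\nabla_\e^*g_1$ built from $\partial'f$ and $\nabla_\e\partial'f$, where $\partial_x\partial'\in\mathcal I$ has order at most that of $\partial$.

Let $F_n$ be the sum of $\|\partial f\|_{1,\gamma}$ over the $\partial\in\mathcal I$ of order at most $n$, and let $F_{-1}=0$. Theorem~\ref{thm:linear} and interpolation in $x$ give
\[
F_n\lesssim\gamma^{-1/36}\big(\|g_0\|_{\mathcal I,0,\gamma}+\|f\|_{\mathcal I,1,\gamma}\big)+\|\Dx g_1\|_{\mathcal I,0,\gamma}+F_{n-1}^{1/2}F_n^{1/2}.
\]
Young's inequality, induction on $n$ and absorption for large $\gamma$ prove the estimate.

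If $\gamma T\le1$, the weight can be ignored. At most $s$ tangential derivatives fall on the coefficients $U,\ \mu(\Theta),\ \mu'(\Theta)U_z\in H^s(H^1_z)$ and $\Theta_z\in H^s(L^2_z)$. The last assertion follows from $H^1_z\subset L^\infty_z$ and the estimate $\|[\partial,a]v\|\lesssim\|a\|_{H^s}\|v\|_{H^{n-1}}$ for $\partial$ of order $n\le s$ in two variables. We apply it first to the variational equation for $\mathcal S_\e\partial_xf$, by induction on $n$, and then to $\mathcal A_\e$.
\end{proof}

\section{Dimension reduction}\label{sec:limit}

\subsection{Well-posedness of the effective model}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Let \textup{(A1)--(A3)} hold and let $\Theta_0$ be stable. For every $k\ge3$ there are $T>0$ and a stable solution $\Theta\in C^k([0,T]\times\overline\Omega)$ of \eqref{eq:thd}. A stable $C^3$ solution is unique among all $C^2$ solutions with the same data.
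\end{theorem}

\begin{proof}
The function $\psi_0[\theta](x,\cdot)\in H^3(0,1)$ depends smoothly on $h(x)$ and on $\theta(x,\cdot)\in H^1(0,1)$, and its derivative with respect to $\theta$ is $\mathcal S_0$. Indicate the dependence of our operators on the temperature by brackets. By the chain rule, \eqref{eq:thd} takes the quasilinear form
\[
\mathcal L_0[\Theta]\Theta=\mathcal H(\Theta),\qquad \mathcal H(\Theta)=h^{-1}h'\,\Theta_z\,\partial_h\psi_0[\Theta]+\Br\,h^{-2}\mu(\Theta)U_z^2 .
\]
At each $x$ and for $j\ge1$, the maps $\mathcal H:H^j\to H^{j-1}$ and $\mathcal A_0:H^j\to\mathcal L(H^j,H^{j-1})$ are smooth, with derivatives bounded on bounded sets. If $f$ is the difference of a $C^2$ solution and a stable $C^3$ solution $\Theta$, then $\|\mathcal L_0[\Theta]f\|_{0,\gamma}\lesssim\|f\|_{1,\gamma}$. Theorem~\ref{thm:linear} with large $\gamma$ gives $f=0$.

For existence, choose $t_0$ so that $\theta^a$ from (A3) is defined and stable for $|t|\le t_0$. Put $f^0=0$ and $\theta^n=\theta^a+f^n$, and solve
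\[
\mathcal L_0[\theta^n]f^{n+1}=-\mathbf 1_{t>0}\,\mathcal N_0(\theta^a)+\mathcal H(\theta^n)-\mathcal H(\theta^a)-\big(\mathcal A_0[\theta^n]-\mathcal A_0[\theta^a]\big)\partial_x\theta^a,
\]
with $f^{n+1}=0$ for $t<0$. If $\theta^n$ is smooth and stable, this problem has a smooth solution satisfying the estimates of Corollary~\ref{cor:high}. To obtain it, solve with $\mathcal L_\e$, let $\e\to0$, and recover the $z$-derivatives from the equation.

Let $s=2k+2$, and write $H^i(H^j)$ for $H^i((-t_0,T)\times\T;H^j(0,1))$. Suppose that $f^0,\dots,f^n$ have norm at most one in $H^s(H^1)$. By the chain and product rules, the right-hand side is bounded in $H^s(L^2)$. Solving the equations for $\partial_z^2f^1,\dots,\partial_z^2f^n$ and using induction on $j$ bounds these iterates in $H^{s-j}(H^{j+1})$ for $j\le k$, independently of $n$ and $T$. Thus $\|f^n\|_{C^k}\le M$ and $\|f^n\|_{C^2}\lesssim MT$. For small $T$, the profiles of $\theta^n$ therefore lie in a fixed compact stable set. Corollary~\ref{cor:high} with $\gamma=1/T$ now gives
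\[
\|f^{n+1}\|_{H^s(H^1)}\le CT^{1/36}\le1,
\]
which closes the induction. Theorem~\ref{thm:linear}, applied to differences, gives
\[
\|f^{n+1}-f^n\|_{L^2(H^1)}\le CT^{1/36}\|f^n-f^{n-1}\|_{L^2(H^1)} .
\]
For small $T$ the iterates converge. Their limit $f$ inherits the bounds above, and $\theta^a+f$ is the required solution.
\end{proof}

\subsection{The limit for stable profiles}

\begin{theorem}[Validity of the effective model]\label{thm:valid}
Let $T>0$ be arbitrary, let $\Theta\in C^{12}([0,T]\times\overline\Omega)$ be a stable solution of \eqref{eq:thd}, and let \textup{(A4)} hold. For small $\e$, the solution of \eqref{eq:micro} satisfies
\[
\|\theta_\e-\Theta\|_{L^\infty((0,T)\times\Omega)}+\|u_\e-(U,-D_1\Psi)\|_{L^\infty((0,T)\times\Omega)}+\|\e^2\partial_{x_1}p_\e-\partial_xP\|_{L^\infty(0,T;L^2(\Omega))}\le C\e^2 .
\]
\end{theorem}

\begin{proof}
Let $\mathcal Z^j$ be the space with norm $\|\cdot\|_{\mathcal I_*,j,\gamma}$. In the variables $(t,x)$, the derivatives in $\mathcal I_*$ control $v$ in $L^\infty$, $v_x$ in $L^\infty_tL^2_x$, and $v_t,v_x$ in $L^2_tL^\infty_x$. Together with $H^1_z\subset L_z^\infty$, this gives
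\[
\|v\|_{L^\infty}\le C_\gamma\|v\|_{\mathcal Z^1},\qquad \|vw\|_{\mathcal Z^j}\le C_\gamma\|v\|_{\mathcal Z^1}\|w\|_{\mathcal Z^j}\quad(j=0,1).
\]
It also shows that composition with smooth functions is smooth on $\mathcal Z^1$. All these bounds are uniform in $\e$, as is the norm of $\mathcal G_\e:\mathcal Z^1\to\mathcal Z^3$.

Let $\Psi_\e=\psi_\e[\Theta]$. By Lemma~\ref{lem:stokes}, $\Psi_\e-\Psi=\mathcal O(\e^2)$ in $C^6$. Hence $\mathcal N_\e(\Theta)=\mathcal O(\e^2)$ and $E_\e\Psi_\e=(h^{-1}U_z,0)+\mathcal O(\e)$ in $C^4$. For $f$ small in $\mathcal Z^1$, the function $\psi=\psi_\e[\Theta+f]-\Psi_\e$ solves
\begin{equation}\label{eq:psi}
\psi=\mathcal G_\e\big[(\mu(\Theta+f)-\mu(\Theta))(E_\e\Psi_\e+E_\e\psi)\big].
\end{equation}
By a Neumann series, $\psi$ is the sum in $\mathcal Z^3$ of $\mathcal S_\e f$, a linear term of size $\e\|f\|_{\mathcal Z^1}$, and a quadratic remainder. Since $\|\partial_xv\|_{\mathcal Z^j}\le\e^{-1}\|v\|_{\mathcal Z^{j+1}}$, we obtain
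\[
\mathcal N_\e(\Theta+f)=\mathcal N_\e(\Theta)+\mathcal L_\e f+\mathcal Bf+\mathcal Q(f).
\]
Here $\mathcal B$ and $\mathcal Q$ act at fixed time. The operator $\mathcal B$ is linear, with $\|\mathcal Bf\|_{\mathcal Z^0}\le C\|f\|_{\mathcal Z^1}$ and $C$ independent of $\gamma$ and $\e$. Moreover, $\mathcal Q(0)=0$ and
\[
\|\mathcal Q(f)-\mathcal Q(\tilde f)\|_{\mathcal Z^0}\le C_\gamma\e^{-1}\big(\|f\|_{\mathcal Z^1}+\|\tilde f\|_{\mathcal Z^1}\big)\|f-\tilde f\|_{\mathcal Z^1}.
\]

Put $\rho=\theta_{\e,0}-\Theta_0$ and $f^0=\rho-t\,\mathcal N_\e(\Theta+\rho)|_{t=0}$. By (A4) and Lemma~\ref{lem:stokes}, $\|f^0\|_{C^4}\lesssim\e^2$. The residuals of $\Theta+f^0$ in \eqref{eq:N} and \eqref{eq:wall} vanish at $t=0$. They form a source $g_0+\nabla_\e^*g_1$ of size $\mathcal O(\e^2)$ in the norms of Corollary~\ref{cor:high}. The function $\Theta+f^0+f$ solves \eqref{eq:micro} if $f(0)=0$ and
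\[
\mathcal L_\e f=-g_0-\nabla_\e^*g_1-\mathcal Bf-\mathcal Q(f^0+f)+\mathcal Q(f^0).
\]
The entire right-hand side vanishes at $t=0$, so Corollary~\ref{cor:high} applies. Fix $\gamma$ so large that $\mathcal B$ contributes at most $\frac14\|f\|_{\mathcal Z^1}$. On a ball of radius $M\e^2$, the Lipschitz constant of the term with $\mathcal Q$ is $\mathcal O(M\e)$. For $M$ large and $\e$ small, Banach's theorem gives a solution in this ball. By Proposition~\ref{pro:fixed}, $\Theta+f^0+f=\theta_\e$.

We have shown that $\|\theta_\e-\Theta\|_{\mathcal Z^1}+\|\psi_\e[\theta_\e]-\Psi\|_{\mathcal Z^3}\lesssim\e^2$. This gives the first two estimates. The third follows from the momentum balance $\e^2\partial_{x_1}p_\e=D_2\Sigma_1+D_1\Sigma_2$, where $(\Sigma_1,\Sigma_2)=\mu(\theta_\e)E_\e\psi_\e[\theta_\e]$.
\end{proof}

\subsection{Failure of the limit for unstable profiles}

\begin{theorem}[Failure of the effective model]\label{thm:fail}
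Let $\Theta$ be a smooth solution of \eqref{eq:thd} whose initial profile is unstable at some $x\in\T$. There is $\delta>0$ with the following property. For every $N$ and all small $\e$, there are data satisfying \textup{(A4)} and $\|\theta_{\e,0}-\Theta_0\|_{C^N}\le\e^N$, and times $t_\e\le C_N\e|\log\e|$, such that
\[
\|(\theta_\e-\Theta)(t_\e)\|_{L^\infty(\Omega)}\ge\delta,\qquad \|u_{\e,2}(t_\e)\|_{L^\infty(\Omega)}\ge\delta .
\]
If $h$ and $\Theta$ do not depend on $x$, one can take $q_\e=q$.
\end{theorem}

The effective model predicts $u_{\e,2}=\mathcal O(\e)$. The second inequality thus shows that the flow ceases to be nearly parallel.

\begin{proof}
Assume $N\ge12$ and put $a=\e^{2N+1}$.

\emph{Step 1: A reference solution.} Let $\Theta^a=\Theta+\sum_{n=1}^{2N+2}t^n\rho_n$. We choose the $\rho_n(x,z)$ successively so that the Taylor coefficients of $\mathcal N_\e(\Theta^a)$ at $t=0$ vanish up to order $2N+1$. By Lemma~\ref{lem:stokes}$(ii)$, each $\rho_n$ is $\mathcal O(\e^2)$ in every $C^k$, and $|\mathcal N_\e(\Theta^a)|\lesssim t^{2N+2}$. Define $q_\e$ by inserting $\Theta^a$ into \eqref{eq:wall}. If $h$ and $\Theta$ do not depend on $x$, then $\Theta^a=\Theta$ and $q_\e=q$.

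From now on we use the variables $s=t/\e$ and $X=x/\e\in\R$, with $\nabla=(\partial_X,\partial_z)$. Let $\|\cdot\|_*$ be the norm of $(H^1(\R\times(0,1)))'$. For a function space $Y$, let $|\cdot|_Y$ be the supremum of its norms over unit boxes. Given $X_0\in\R$, set
\[
x_0=\e X_0,\qquad \omega=(1+|X-X_0|^2/L^2)^{-1}.
\]
Different values of $L$ give equivalent weighted norms, and conjugation by $\omega$ changes the coefficients of a differential operator by $\mathcal O(1/L)$. Hence Lemma~\ref{lem:stokes}$(i)$ holds with the weight $\omega$. The local $L^4$ estimates of \cite{ADN} then give $|\mathcal G_\e F|_{W^{2,4}}\lesssim|F|_{L^4}$.

\emph{Step 2: The maximal growth rate.} Let $\mathcal S^{x_0}$ be the operator $\mathcal S_\e$ on the flat strip, with gap and profile frozen at $(0,x_0)$. Define
\[
A_{x_0}=-U\partial_X+h^{-1}\Theta_z\partial_X\mathcal S^{x_0}
\]
with the same frozen coefficients. On the Fourier mode $e^{i\alpha X/h}$ it acts as $i\alpha h^{-1}(-U+\Theta'G_\alpha\mu'(\Theta)U')$. On $L^2(0,1)$ this is a skew-adjoint operator plus a compact one, whose norm is $\lesssim|\alpha|/(1+\alpha^2)$ by \eqref{eq:G}. Its growth bound is upper semicontinuous in $(x_0,\alpha)$ and, when positive, is the real part of an eigenvalue. By Lemma~\ref{lem:K}$(ii)$, the growth bounds have a positive maximum $\lambda_*$. By compactness, for every $\eta>0$,
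\[
\|e^{sA_{x_0}}\|_{L^2\to L^2}\le C_\eta e^{(\lambda_*+\eta)s}\quad\text{uniformly in }x_0.
\]

By duality from $H^3$ regularity, $\partial_X\mathcal S^{x_0}$ maps $(H^1)'$ to $L^2$. The transport group $e^{-sU\partial_X}$ grows at most linearly on $(H^1)'$. Duhamel's formula therefore extends the bound to $(H^1)'$. On this space, $\omega A_{x_0}\omega^{-1}-A_{x_0}$ has norm $\mathcal O(1/L)$. Taking $L$ large depending on $\eta$ and using the equivalence of the weights, we obtain for any fixed $L$ and every $\eta>0$
\begin{equation}\label{eq:group}
\|\omega e^{sA_{x_0}}v\|_*\le C_\eta e^{(\lambda_*+\eta)s}\|\omega v\|_* .
\end{equation}

After a translation, the maximum is attained at $x_0=0$ by a mode $e^{\lambda s+ikX}\hat f(z)$ with $\re\lambda=\lambda_*$ and $k\ne0$. Here $\hat f=\Theta'\varphi/(U-c)$, where $\varphi\neq0$ solves \eqref{eq:mode} with $c\notin\R$. So $\hat f$ is smooth, and $\hat f$ and $\hat f'$ vanish at the walls. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and extend
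\[
f^{\rm lin}=a\,\chi(\e^{1/2}X)\re\big(e^{\lambda s+ikX}\hat f\big)
\]
with period $2\pi/\e$. Write $\mathfrak a(s)=ae^{\lambda_*s}$. On the support of $f^{\rm lin}$, the distance from $x_0$ to $0$ in $\T$ is at most $\e^{1/2}+\e|X-X_0|$. Therefore, for every $X_0$,
\begin{equation}\label{eq:packet}
\|\omega(\partial_s-A_{x_0})f^{\rm lin}\|_*\lesssim\e^{1/2}\mathfrak a .
\end{equation}
The data $\theta_{\e,0}=\Theta_0+f^{\rm lin}(0)$ and $q_\e$ satisfy (A4) and the required $C^N$ bound.

\emph{Step 3: Comparison in the weak norm.} Let $f=\theta_\e-\Theta^a$ and $\psi=\psi_\e[\theta_\e]-\psi_\e[\Theta^a]$. We will choose constants $\delta_0$, $M\ge1$ and $\delta_1\le M^{-2}$, in this order and independently of $N$. Define $s_*$ by $\mathfrak a(s_*)=\delta_1$. Consider the maximal interval $[0,\bar s]\subset[0,s_*]$ on which
\begin{equation}\label{eq:boot}
\|f\|_{L^\infty}\le\delta_0,\qquad |f|_{L^4}\le M\mathfrak a .
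\end{equation}
For small $\delta_0$, equation \eqref{eq:psi} with $\Theta^a$ in place of $\Theta$ gives
\begin{equation}\label{eq:psi2}
|\psi|_{W^{2,4}}\lesssim M\mathfrak a,\qquad \|\omega(\psi-\mathcal S^{x_0}f)\|_{H^2}\lesssim M^2\mathfrak a^2+\e(1+s)M\mathfrak a .
\end{equation}
In particular, $u_\e$ is bounded. The function $f$ satisfies the homogeneous wall condition and
\begin{equation}\label{eq:f}
\partial_sf+u_\e\cdot Df-\e\kappa(D_1^2+D_2^2)f=r_1+\e r_2,
\end{equation}
where $|r_1|\lesssim|\nabla\psi|$ and $|r_2|\lesssim a+|f|+|E_\e\psi|+|E_\e\psi|^2$. Testing with $h\omega^2f$ yields
\[
\e\int_0^s\|\omega\nabla f\|^2\,ds'\lesssim M^2\mathfrak a(s)^2 .
\]
Now freeze the coefficients at $(0,x_0)$, which changes them by $\mathcal O(\e(1+s+|X-X_0|))$, and integrate the transport and conduction terms by parts. Using \eqref{eq:psi2}, we get
\[
\|\omega(\partial_s-A_{x_0})f\|_*\lesssim M^2\mathfrak a^2+\e(1+s)M\mathfrak a+\e\|\omega\nabla f\| .
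\]
Apply Duhamel's formula to $f-f^{\rm lin}$, using \eqref{eq:group} and \eqref{eq:packet}. For the quadratic term take $\eta=\lambda_*/2$. For the other terms take $\eta=\lambda_*/(8N+4)$, so that $e^{\eta s_*}\le\e^{-1/4}$. This gives, as $\e\to0$,
\begin{equation}\label{eq:close}
\|\omega(f-f^{\rm lin})\|_*\le CM^2\mathfrak a^2+C_NM\e^{1/4}(1+s)^2\mathfrak a\le\big(CM^2\delta_1+o(1)\big)\mathfrak a .
\end{equation}

\emph{Step 4: Closing the bootstrap.} By \eqref{eq:psi2} and \eqref{eq:close}, $|\psi|_{H^1}\lesssim\mathfrak a$. Interpolation with \eqref{eq:psi2} gives $|\nabla\psi|_{L^4}\lesssim M^{1/2}\mathfrak a$. Test \eqref{eq:f} with $h\omega^4f^3$, where $L$ is large and fixed. Then
\[
\frac d{ds}\int h\omega^4f^4\le\lambda_*\int h\omega^4f^4+C(M^{7/2}+\e M^4)\mathfrak a^4 .
\]
Hence $|f|_{L^4}\le CM^{7/8}\mathfrak a\le\frac12M\mathfrak a$ for large $M$ and small $\e$.

The velocity is divergence free and tangent to the walls. The propagator of the left-hand side of \eqref{eq:f} is therefore a contraction on $L^\infty$. By Nash's argument \cite{Nash}, over a time $s$ it maps $L^2$ of one period to $L^\infty$ with norm $\lesssim1+(\e s)^{-1/2}$. We have $\|r_1\|_{L^\infty}\lesssim M\mathfrak a$, and the $L^2$ norm of $\e r_2$ over one period is $\lesssim\e^{1/2}M\mathfrak a$. Consequently $\|f\|_{L^\infty}\le CM\delta_1\le\delta_0/2$ for small $\delta_1$.

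Both inequalities in \eqref{eq:boot} are improved, so $\bar s=s_*$. At $s=s_*$ and for $X_0=0$, the norms $\|\omega f^{\rm lin}\|_*$ and $\|\omega\partial_X\mathcal S^{0}f^{\rm lin}\|$ are at least $c\delta_1$. If $M^2\delta_1$ is small, \eqref{eq:psi2} and \eqref{eq:close} give $\|f\|_{L^\infty}\gtrsim\delta_1$ and $\|\partial_X\psi\|_{L^\infty}\gtrsim\delta_1$. Since $\Theta^a-\Theta=\mathcal O(\e^2)$ and $u_{\e,2}=-\partial_X\psi+\mathcal O(\e)$, the theorem follows with $t_\e=\e s_*$.
\end{proof}

\section{Examples}\label{sec:examples}

Both cases occur for every nonconstant viscosity law.

\begin{proposition}[Weak stratification]\label{pro:small}
There is an absolute constant $c_0>0$ such that every profile with $\|\bar\mu'/\bar\mu\|_{H^1(0,1)}\le c_0$ is stable.
\end{proposition}

\begin{proof}
The operator $\mathcal K_{\alpha,c}$ is unchanged when $\bar\mu$ is multiplied by a positive constant, or when the same increasing affine map is applied to $U$ and $c$. Normalize $\bar\mu(0)=1$, $U(0)=0$ and $\|\bar\mu U'\|=1$. For $c_0\le1$, the constants in \eqref{eq:shear} and \eqref{eq:G} are then absolute, and so is the bound for $T_c$. Hence $\|\mathcal K_{\alpha,c}\|\le Cc_0<1$ for small $c_0$.
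\end{proof}

In particular, Theorems~\ref{thm:exist} and~\ref{thm:valid} apply to every compatible initial temperature that is constant across the film, however much it varies along the film.

\begin{proposition}[Hot streaks]\label{pro:streak}
Fix $h$, $u_{\rm m}$, $Q$ and a temperature $\theta_*$ with $\mu'(\theta_*)\ne0$. There are smooth unstable profiles whose temperatures equal $\theta_*$ near the walls and converge to $\theta_*$ uniformly.
\end{proposition}

\begin{proof}
Let $\mu_*=\mu(\theta_*)$, and choose $z_0\in(0,1)$ at which the isothermal velocity has slope $S\ne0$. Take an even function $0\ne\zeta\in C_c^\infty(\R)$ that is nonincreasing in $|y|$. For small $d>0$ define $\Theta_d$, close to $\theta_*$, by
\[
\mu(\Theta_d)=\bar\mu_d=\mu_*\big(1-d\,\zeta((z-z_0)/d)\big).
\]
The corresponding velocities $U_d$ converge in $C^1$ to the isothermal one. Put $c=U_d(z_0)+dS\hat c$ with $\im(S\hat c)>0$. The functions $\bar\mu_d'U_d'/(U_d-c)$ are bounded in $L^1$ and concentrate at $z_0$. Their integrals converge to $-\mu_*I(\hat c)$, where
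\[
I(\hat c)=\int_\R\frac{\zeta'(y)}{y-\hat c}\,dy .
\]

For $\alpha=0$, the function $\varphi=G_0F\in H_0^2$ is characterized by the condition that $\bar\mu\varphi''+F$ is affine. Hence $G_0:L^1\to H^1_0$ depends continuously on $\bar\mu\in L^\infty$. For $\bar\mu=\mu_*$ and the Dirac mass $F=\delta_{z_0}$, this affine function is $1+12(z-\frac12)(z_0-\frac12)$. Two integrations give $\mu_*(G_0\delta_{z_0})(z_0)=2z_0^2(1-z_0)^2$.

As $d\to0$, the operator $\mathcal K_{0,c}$ thus converges in norm, locally uniformly in $\hat c$, to the rank-one operator $\varphi\mapsto-\mu_*I(\hat c)\varphi(z_0)G_0\delta_{z_0}$. This operator has the eigenvalue $1$ exactly when
\begin{equation}\label{eq:disp}
1+2z_0^2(1-z_0)^2I(\hat c)=0 .
\end{equation}
Now $I(\pm i)=\int y\zeta'(y)(1+y^2)^{-1}dy<0$. After multiplying $\zeta$ by a positive constant, $\hat c=i\operatorname{sgn}S$ solves \eqref{eq:disp}. This root is isolated because $I(\hat c)\to0$ at infinity. The Hurwitz argument in Lemma~\ref{lem:K} gives a growing mode for all small $d$.
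\end{proof}

\begin{remark}
$(i)$ For a constant gap and data independent of $x$, system \eqref{eq:thd} is a semilinear heat equation in $z$. With compatible wall data, each streak is therefore the initial value of a smooth solution, to which Theorem~\ref{thm:fail} applies.

$(ii)$ Stability can be lost in finite time from an isothermal start. Let $h$ be constant and $\Br=0$. By Lemma~\ref{lem:K}$(ii)$ there is an unstable polynomial temperature profile. Take the polynomial solution of the heat equation that attains it at $t=1$. Multiply its Cauchy data at $z=0$ by a Gevrey cutoff of order less than two that vanishes near $t=0$ and equals one near $t=1$. Tychonoff's power series in $z$ then defines a smooth solution of \eqref{eq:thd}, for suitable wall data, which is constant for small $t$ and unstable at $t=1$.
\end{remark}

\section{Conclusion}

In the plane, the transient thermohydrodynamic model is the thin-layer limit of the Stokes-heat system, with error $\mathcal O(\e^2)$, as long as its solution is smooth and has no growing or neutral mode. A growing mode at one point makes the approximation fail almost instantly for suitable data. For the question raised in \cite{FE}, this shows that an effective equation without lateral diffusion can be justified in the present scaling, but only under a condition on the solution. That condition can be monitored in a simulation by solving \eqref{eq:mode} across the film.

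Several cases remain open. Profiles with only neutral modes need a different argument, because the frozen estimate of Lemma~\ref{lem:frozen} relies on their absence. In three dimensions, the shear can vanish identically in the direction of the wave vector, and the gain in Lemma~\ref{lem:gain} is then unavailable. It would also be of interest to combine the present scaling with inflow boundaries, with a conducting solid, and with the $\e$-periodic roughness of \cite{FE}.

\end{document}
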